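\documentclass[twoside,centertags]{amsart}
\usepackage[cmtip,all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Ar}{\mathrm{Ar}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\der}{\mathbb{D}}

\begin{document}
\title[Coskeleta and $K$-theory]{Coskeleta, higher homotopy categories, \\ and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

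\begin{abstract}
Let $\C$ be a pointed $\infty$-category with finite colimits. Raptis proved that the map from the Waldhausen $K$-theory of $\C$ to the $K$-theory of its $n$-derivator is $(n+1)$-connected, and that the map to the $K$-theory of its homotopy $n$-category is $n$-connected. We prove both theorems by counting dimensions. When homotopy $n$-categories are replaced by coskeleta, the first map deloops to an isomorphism on $(n+2)$-skeleta. For the second map, we observe that the posets indexing the $\S_{\bullet}$-construction are retracts of two-dimensional grids. No theory of higher weak colimits is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The algebraic $K$-theory of a homotopy theory is built from coherent diagrams \cite{Waldhausen}, and some of it is lost when coherence is forgotten. It is not an invariant of the triangulated homotopy category \cite{Schlichting}. Nor does it agree in general with the $K$-theory of derivators defined by Maltsiniotis \cite{Malt} and Garkusha \cite{Garkusha}; see \cite{TV, MR}. The loss is invisible in low degrees, however: $K_0$ can be read off from the triangulated category, and Muro \cite{Muro} showed that derivator $K$-theory also has the correct $K_1$.

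\smallskip

Raptis \cite{Raptis} placed these low-degree results in two infinite families. Let $\C$ be a pointed $\infty$-category with finite colimits and let $n \geq 1$. One can pass to homotopy $n$-categories either after or before forming diagrams in $\C$. The first choice leads to the $n$-derivator $\der_{\C}^{(n)}$, the second to the $n$-category $\h_n \C$ with its canonical distinguished squares. Each has a $K$-theory space, and the main results of \cite{Raptis} bound the connectivity of the two comparison maps. The aim of this note is to give elementary proofs of both bounds, in their original generality.

\smallskip

\noindent (a) \textbf{Higher homotopy categories.} The functor $\C \to \h_n \C$ is the composite of $\C \to \cosk_{n+1} \C$, which is bijective in degrees $\leq n+1$, and a trivial fibration. Connectivity statements about $\h_n$ thus become statements about the dimensions of cells. This description of $\h_n$ is known: see Campbell--Lanari \cite{CL} for the coskeleton as a truncation functor, and \cite[Tag 059P]{Kerodon} for a closely related factorization. We prove what we need in Section \ref{sec:homotopy}, starting from Lurie's construction of $\h_n$.

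\smallskip

\noindent (b) \textbf{$K$-theory of higher derivators.} The first result is \cite[Theorem 5.5]{Raptis}, which is Theorem \ref{thm:mu} below:
\smallskip
\begin{center}
$\mu_n \colon K(\C) \to K(\der^{(n)}_{\C})$ is $(n+1)$-connected.
\end{center}
\smallskip
The original proof is already short. It combines the identification of $\h_n$ of a Kan complex with its Postnikov section and a connectivity theorem for realizations of simplicial spaces. Our proof uses neither. In the coskeletal model, the delooping of $\mu_n$ is a map of CW complexes with the same $(n+2)$-skeleton.

\smallskip

\noindent (c) \textbf{$K$-theory of homotopy $n$-categories.} The second result is \cite[Theorem 6.5]{Raptis}, which is Theorem \ref{thm:rho} below:
\smallskip
\begin{center}
$\rho_n \colon K(\C) \to K(\h_n \C, \can)$ is $n$-connected.
\end{center}
\smallskip
This is the harder theorem, and it settles the connective case of a conjecture of Antieau \cite[Conjecture 8.35]{Antieau}. Here the simplification is larger. The proof in \cite{Raptis} develops a theory of higher weak colimits and shows that $\h_n \C$ has weak pushouts of order $n-1$. It then rebuilds each diagram $\Ar[q] \to \h_n \C$ from its top row, one square at a time, inside an induction on $q$. We replace these steps by one observation:
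\smallskip
\begin{center}
$\Ar[q]$ is a retract of $\Delta^q \times \Delta^q$, which is categorically equivalent \\ to a $2$-dimensional simplicial set.
\end{center}
\smallskip
It follows that $\Map(\Ar[q], \C) \to \Map(\Ar[q], \h_n \C)$ is $(n-1)$-connected for all $q$ at once. For $n \geq 2$, the map of $\S_{\bullet}$-constructions is just the restriction of this map over some of the components. Two features of the original argument remain: we estimate connectivity one simplicial degree at a time, using \cite[Lemma 2.4]{ERW}, and we replace simplices by their spines, as Raptis does for the top row.

\section{Higher homotopy categories} \label{sec:homotopy}

\subsection{Conventions} An $\infty$-category is a quasi-category, and $n \geq 1$ is an integer throughout. We write $\D^{\simeq}$ for the largest Kan complex in an $\infty$-category $\D$, and set $\Map(K, \D) = \Fun(K, \D)^{\simeq}$. We use the following basic facts \cite{Cisinski, HTT}. Equivalences in $\Fun(K, \D)$ are detected pointwise. For $L \subseteq K$, the restriction $\Map(K, \D) \to \Map(L, \D)$ is a Kan fibration, which is trivial if the inclusion is a categorical equivalence. The inclusion $I^a \subseteq \Delta^a$ of the spine $0 \to 1 \to \cdots \to a$ is a categorical equivalence, and so is a product of two such inclusions.

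A map of spaces is \emph{$k$-connected} if, for all basepoints, it is bijective on $\pi_i$ for $i < k$ and surjective on $\pi_k$. For $k<0$ this is no condition. Such maps are closed under retracts and under restriction over a union of components of the target. By cellular approximation, a cellular map that is an isomorphism on $k$-skeleta is $k$-connected.

\subsection{Coskeleta} Let $\C$ be an $\infty$-category. By \cite[Proposition 2.3.4.12]{HTT}, there is an $\infty$-category $\h_n \C$ with the following description. A map $K \to \h_n \C$ is a class of maps $\sk_n K \to \C$ that admit an extension to $\sk_{n+1} K$. Two such maps are identified if they are homotopic relative to $\sk_{n-1} K$, that is, joined by an edge of $\Map(\sk_n K, \C)$ whose restriction to $\sk_{n-1} K$ is degenerate.

A map $K \to \cosk_{n+1} \C$ is the same as a map $\sk_{n+1} K \to \C$. Restriction to skeleta therefore gives natural maps
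$$\C \xrightarrow{\ \alpha \ } \cosk_{n+1} \C \xrightarrow{\ \beta \ } \h_n \C,$$
whose composite is the canonical functor $\gamma_n$. The map $\alpha$ is bijective in degrees $\leq n+1$. The next lemma is a reformulation of the lifting property in \cite[Proposition 2.6]{Raptis}, and rests on the same homotopy extension argument.

\begin{lemma} \label{lem:cosk}
The map $\beta$ is a trivial fibration.
\end{lemma}
\begin{proof}
Let $\sigma$ be an $m$-simplex of $\h_n \C$ and let $u \colon \sk_{n+1} \partial \Delta^m \to \C$ be a lift of its boundary. If $m \geq n+2$, then $\partial \Delta^m$ and $\Delta^m$ have the same $(n+1)$-skeleton, so $u$ is itself an $m$-simplex of $\cosk_{n+1} \C$ over $\sigma$.

If $m \leq n+1$, represent $\sigma$ by $v \colon \Delta^m \to \C$. There is a homotopy from $v_{|\partial \Delta^m}$ to $u$ relative to $\sk_{n-1} \partial \Delta^m$. For $m < n$, this means that $v$ extends $u$. For $m \geq n$, lift the homotopy, starting at $v$, along the Kan fibration $\Map(\Delta^m, \C) \to \Map(\partial \Delta^m, \C)$. Its endpoint extends $u$, and it still represents $\sigma$ because $\sk_{n-1} \partial \Delta^m = \sk_{n-1} \Delta^m$.
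\end{proof}

In particular, $\cosk_{n+1} \C$ is an $\infty$-category. Since $n + 1 \geq 2$, the functors $\alpha$ and $\gamma_n$ induce isomorphisms of ordinary homotopy categories, so they reflect equivalences. They also preserve initial objects. Indeed, $x$ is initial exactly when every map from $\partial \Delta^m$, $m \geq 1$, with first vertex $x$ extends to $\Delta^m$. For $m \leq n+1$ this condition is the same in $\C$ and in $\cosk_{n+1} \C$, and for larger $m$ it is automatic in the coskeleton. The same applies to terminal objects. Thus, if $\C$ is pointed, $\gamma_n$ preserves zero objects, and it reflects them because it detects whether an object is equivalent to $0$.

\subsection{Spaces of diagrams} The following estimate is a variant of \cite[Corollary 3.17]{Raptis}; see also \cite[Tag 05CN]{Kerodon}.

\begin{proposition} \label{prop:dim}
If $K$ is a simplicial set of dimension $\leq d$, then the map $\Map(K, \C) \to \Map(K, \h_n \C)$ is $(n+1-d)$-connected.
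\end{proposition}
\begin{proof}
By Lemma \ref{lem:cosk}, we may replace $\h_n \C$ by $\cosk_{n+1} \C$. An $m$-simplex of $\Map(K, -)$ is a map out of $\Delta^m \times K$ which sends certain edges to equivalences. Now $\Delta^m \times K$ has dimension $\leq m + d$, and $\alpha$ is bijective in degrees $\leq n+1$ and reflects equivalences. Hence $\Map(K, \alpha)$ is bijective in degrees $m \leq n+1-d$.
\end{proof}

Let $\Ar[q] = \{(i,j) \mid i \leq j\} \subseteq [q] \times [q]$ be the poset of arrows in $[q]$. We identify posets with their nerves. The nerve of $\Ar[q]$ has dimension $2q$, but it obeys the estimate for dimension $2$.

\begin{corollary} \label{cor:grid}
For every $q \geq 0$, the map $\Map(\Ar[q], \C) \to \Map(\Ar[q], \h_n \C)$ is $(n-1)$-connected.
\end{corollary}
\begin{proof}
The monotone map $(i,j) \mapsto (i, \max(i,j))$ retracts $[q] \times [q]$ onto $\Ar[q]$, so it is enough to prove the claim with $\Delta^q \times \Delta^q$ in place of $\Ar[q]$. This product can be replaced by the categorically equivalent subcomplex $I^q \times I^q$, which has dimension $\leq 2$. Now apply Proposition \ref{prop:dim}.
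\end{proof}

\section{$K$-theory of higher derivators} \label{sec:derivators}

\subsection{Preliminaries} From now on, $\C$ is a small pointed $\infty$-category with finite colimits. The $\infty$-category $\S_q \C$ is the full subcategory of $\Fun(\Ar[q], \C)$ on those $F$ for which:
\begin{itemize}
\item[(i)] each $F(i,i)$ is a zero object;
\item[(ii)] for all $i \leq j \leq k \leq l$, the square
$$
\xymatrix{
F(i,k) \ar[r] \ar[d] & F(i,l) \ar[d] \\
F(j,k) \ar[r] & F(j,l)
}
$$
is a pushout.
\end{itemize}
By the pasting law for pushouts, it would be equivalent to impose (ii) only for $j = k$. Write $\S^{\simeq}_q \C = (\S_q \C)^{\simeq}$. The Kan complex $\S_0^{\simeq} \C$ of zero objects is contractible, and Waldhausen $K$-theory is the loop space $K(\C) = \Omega |\S^{\simeq}_{\bullet} \C|$, based at a zero object.

The $n$-derivator of $\C$ is given by $\der^{(n)}_{\C}(K) = \h_n \Fun(K, \C)$. Let $\iota \colon \ulcorner \to \square = \Delta^1 \times \Delta^1$ be the inclusion of the span. An object of $\der^{(n)}_{\C}(\square)$ is \emph{cocartesian} if the counit of the adjunction $(\iota_!, \iota^*)$ is an equivalence at that object. Conditions (i) and (ii), with cocartesian squares in place of pushouts, define a full subcategory $\S_q \der^{(n)}_{\C} \subseteq \der^{(n)}_{\C}(\Ar[q])$, and $K(\der^{(n)}_{\C}) = \Omega |\S^{\simeq}_{\bullet} \der^{(n)}_{\C}|$ \cite[Subsection 5.2]{Raptis}.

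The adjunction $(\iota_!, \iota^*)$ is obtained by applying $\h_n$ to left Kan extension and restriction in $\C$. As $\gamma_n$ is bijective on objects and reflects equivalences, the cocartesian squares are exactly the pushout squares. The zero objects agree as well, so
$$\S_q \der^{(n)}_{\C} = \h_n (\S_q \C).$$
The functors $\gamma_n \colon \S_q \C \to \h_n(\S_q \C)$ induce the comparison map $\mu_n$.

\subsection{Comparison with Waldhausen $K$-theory}

\begin{theorem}[Raptis] \label{thm:mu}
The map $\mu_n \colon K(\C) \to K(\der^{(n)}_{\C})$ is $(n+1)$-connected.
\end{theorem}
\begin{proof}
Put $X_q = \S_q^{\simeq} \C$ and $X'_q = (\cosk_{n+1} \S_q \C)^{\simeq}$, and regard $X$ and $X'$ as bisimplicial sets. By Lemma \ref{lem:cosk}, the map $X' \to \S^{\simeq}_{\bullet} \der^{(n)}_{\C}$ is a levelwise weak equivalence, hence a weak equivalence on realizations. So we must show that $|X| \to |X'|$ is $(n+2)$-connected. The subcomplexes $|X_0|$ and $|X'_0|$ are contractible, so we may instead consider
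$$|X|/|X_0| \longrightarrow |X'|/|X'_0|.$$
Apart from the basepoint, these CW complexes have one cell $\Delta^q \times \Delta^m$ for each nondegenerate bisimplex of bidegree $(q,m)$ with $q \geq 1$. The cells of dimension $\leq n+2$ therefore have $m \leq n+1$. In this range $X_{q,m} \to X'_{q,m}$ is bijective, because $\alpha$ is bijective there and reflects equivalences. Thus the map is an isomorphism on $(n+2)$-skeleta.
\end{proof}

\section{$K$-theory of homotopy $n$-categories} \label{sec:ncats}

\subsection{Distinguished squares} A square in $\h_n \C$ is \emph{distinguished} if it is equivalent, in $\Fun(\square, \h_n \C)$, to the image of a pushout square of $\C$. Let $\S_q (\h_n \C, \can)$ be the full subcategory of $\Fun(\Ar[q], \h_n \C)$ defined by (i) and (ii), with distinguished squares in place of pushouts. Following \cite[Subsection 6.3]{Raptis}, set
$$K(\h_n \C, \can) = \Omega |\S^{\simeq}_{\bullet} (\h_n \C, \can)|.$$
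Composition with $\gamma_n$ gives maps $f_q \colon \S_q^{\simeq} \C \to \S_q^{\simeq} (\h_n \C, \can)$, and these induce the comparison map $\rho_n$.

\subsection{Comparison with Waldhausen $K$-theory}

\begin{theorem}[Raptis] \label{thm:rho}
The map $\rho_n \colon K(\C) \to K(\h_n \C, \can)$ is $n$-connected.
\end{theorem}

We will use a general fact about realizations \cite[Lemma 2.4]{ERW}: if a map of simplicial spaces is $(N-q)$-connected in each degree $q$, then its fat realization is $N$-connected. For bisimplicial sets, the fat and the ordinary realizations are weakly equivalent.

\begin{proof}[Proof of Theorem \ref{thm:rho}]
It suffices to show that $f_q$ is $(n+1-q)$-connected for every $q$. The map $f_0$ is a map between contractible spaces.

\smallskip

\emph{The case $q \geq 2$ and $n \geq 2$.} By Proposition \ref{prop:dim}, the map
$$\Map(\square, \C) \to \Map(\square, \h_n \C)$$
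is $1$-connected, hence injective on components. So a square in $\C$ whose image is distinguished is equivalent to a pushout, and is therefore a pushout. Since $\gamma_n$ also reflects zero objects, the following square of simplicial sets is a pullback:
$$
\xymatrix{
\S_q^{\simeq} \C \ar[r] \ar[d]_{f_q} & \Map(\Ar[q], \C) \ar[d] \\
\S_q^{\simeq} (\h_n \C, \can) \ar[r] & \Map(\Ar[q], \h_n \C).
}
$$
The bottom map is the inclusion of a union of components. By Corollary \ref{cor:grid}, $f_q$ is $(n-1)$-connected, and $n - 1 \geq n+1-q$.

\smallskip

\emph{The remaining cases.} These are $q = 1$, and $(n,q) = (1,2)$, as there is nothing to prove for $n = 1$ and $q \geq 3$. We only have to unwind the definitions. Removing the initial vertex $(0,0)$ and the terminal vertex $(q,q)$ from $\Ar[q]$ leaves a point for $q = 1$, and a copy of $\square$ for $q = 2$. To put zero objects at these two vertices is to form a left and then a right Kan extension, so the space of ways to do it is contractible \cite[Proposition 4.3.2.15]{HTT}. Apart from that copy of $\square$, every square in (ii) has $i = j$ or $k = l$. Such a square is degenerate on an edge, so it is automatically a pushout in $\C$, and it is automatically distinguished in $\h_n \C$ because edges lift to $\C$.

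Thus $f_1$ is equivalent to $\C^{\simeq} \to (\h_n \C)^{\simeq}$, which is $(n+1)$-connected by Proposition \ref{prop:dim}. Likewise, $f_2$ is equivalent to the map from pushout squares with zero lower left corner to distinguished squares with zero lower left corner. This is surjective on components, by the definition of a distinguished square and because $\gamma_n$ reflects zero objects.
\end{proof}

Let $P_{n-1}$ denote the Postnikov section which retains the homotopy groups in degrees $\leq n-1$. Theorem \ref{thm:rho} gives $P_{n-1} K(\C) \simeq P_{n-1} K(\h_n \C, \can)$, and with it Raptis's answer to Antieau's conjecture.

\begin{corollary} \label{cor:antieau}
Let $\C$ and $\C'$ be small pointed $\infty$-categories with finite colimits. An equivalence $\h_n \C \simeq \h_n \C'$ under which the distinguished squares correspond induces a weak equivalence $P_{n-1} K(\C) \simeq P_{n-1} K(\C')$. \qed
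\end{corollary}

\begin{remark}
It is shown in \cite{Raptis} that distinguished squares are weak pushouts of order $n-1$, meaning that their mapping spaces to all cocones on the same span are $(n-2)$-connected. We have not used this, but it follows from the same dimension count. For a span $F \colon \ulcorner \to \C$, consider
$$\C_{F/} \longrightarrow (\cosk_{n+1} \C)_{\alpha F/} \longrightarrow (\h_n \C)_{\gamma_n F/}.$$
The second map is a trivial fibration. The first is bijective in degrees $\leq n-1$, since the join of $\ulcorner$ with $\Delta^m$ has dimension $m+2$. It is therefore bijective on objects, and bijective in degrees $\leq n-2$ on right mapping spaces. The mapping spaces out of a pushout in $\C_{F/}$ are contractible, and the claim follows.

For $n \geq 2$, a distinguished square is consequently initial in the homotopy category of cocones on its span. Since every span lifts to $\C$, this property characterizes the distinguished squares. So for $n \geq 2$, as observed in \cite{Raptis}, Corollary \ref{cor:antieau} applies to every equivalence $\h_n \C \simeq \h_n \C'$.
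\end{remark}

\end{document}
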